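\documentclass[runningheads]{llncs}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\SetAlgorithmName{Mechanism}{mechanism}{List of Mechanisms}

\newcommand{\sVec}{\mathbf{s}}
\newcommand{\cVec}{\mathbf{c}}
\newcommand{\qVec}{\mathbf{q}}
\newcommand{\qmin}{q_{\min}}

\begin{document}
\title{Clock Auctions for Interdependent Values\\ via the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We revisit prior-free clock auctions for a single good when values are interdependent, signals have $k$ levels, and values depend on the average signal in each of $\ell$ expertise-groups. Gkatzelis, Patel, Pountourakis, and Schoepflin proved that such auctions can approximate the optimal welfare within $5\ell(k-1)$, and can raise revenue within $10\ell(k-1)$ of the optimal welfare, in obvious ex-post equilibrium. We give a simpler proof, whose core is a single inequality. It also yields a stronger statement: one auction achieves the factor $k\ell$ for both objectives. For $\ell=1$ this equals the known lower bound. In particular, for symmetric valuations over binary signals, the factors $5$ and $10$ both become $2$.

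\keywords{Clock auctions \and Interdependent values \and Obvious ex-post equilibrium.}
\end{abstract}

\section{Introduction}
In an auction with \emph{interdependent values}~\cite{milgrom1982}, what the good is worth to a bidder depends on private signals held by her competitors as well as on her own. A firm bidding for a drilling right, for example, would revise its estimate if it could read the other firms' surveys. The seller may therefore need all of the signals in order to tell who values the good the most.

An ascending clock auction is an attractive way to collect these signals, since a bidder only has to decide whether to stay or to leave. The obstacle is that the seller learns a signal by pushing its owner until she leaves, and may find out afterwards that this was the bidder who should have won. Gkatzelis, Patel, Pountourakis, and Schoepflin~\cite{gpps} overcame this obstacle with their \emph{signal discovery auction}. It alternates between rejecting a random bidder and rejecting bidders who are known not to be optimal. Their analysis tracks the rejected bidders who might still be optimal, shows by a case analysis that there are never more than two, and concludes with a random permutation argument.

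In this paper we show that the random rejections, and all of this analysis, can be dropped. If the seller correctly guesses the sum of the signals modulo the number of signal levels, then some bidder can always be pushed at no risk: either she stays, or her departure itself proves that she was not the optimal bidder.

\subsection{Our Results}
The main theorem of~\cite{gpps} concerns shared quality functions with $k$ signal values and $\ell$ expertise-groups. It provides a clock auction with a $5\ell(k-1)$-approximation for welfare and a variant with a $10\ell(k-1)$-approximation for revenue, both attained in obvious ex-post equilibrium.

In Section~\ref{sec:main} we prove this theorem, in the same model and with the same incentive guarantees, using a different auction. It achieves the factor $k\ell\le 2\ell(k-1)$ for welfare and revenue simultaneously. The proof treats all $k$ and $\ell$ at once and relies on no earlier result. For comparison, no ex-post incentive compatible auction approximates welfare on this class within a factor smaller than $\ell(k-1)+1$~\cite{gpps}. Our factor is thus optimal for $\ell=1$, and within $k/(k-1)$ of optimal in general.

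Section~\ref{sec:original}, which is not needed for this result, gives a short proof that the signal discovery auction itself meets its stated bounds. We do not revisit the separate sealed-bid results of~\cite{gpps} for valuations that are not functions of the group averages.

\subsection{Related Work}
The closest work is~\cite{gpps}, and we know of no other proof of its main theorem. We take from it the ideas of guessing the group of the optimal bidder, of guessing a residue of the quality (there modulo $k-1$), and of learning signals from bidders who cannot be optimal. Our incentive argument is also essentially theirs, and uses the solution concept of Li~\cite{li2017oxp}. What we add is the modulus $k$, together with a rule that raises clocks one step at a time and needs a bidder to be non-optimal only \emph{in the event that she exits}. Guessing a sum modulo the number of colors is a classical strategy in hat guessing games (see~\cite{butler2008}), which Aggarwal et al.~\cite{aggarwal2005} connected to auction design. Our rule for choosing a bidder resembles Belady's paging rule~\cite{belady1966}, which keeps the pages that will be needed soonest.

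Other prior-free guarantees restrict the valuations in different ways. Eden et al.\ introduced approximate single-crossing~\cite{eden2018} and submodularity over signals~\cite{eden2019}; the latter paper also sacrifices some bidders in order to use their signals. Feldman~\cite{feldman2026} recently showed that $3$ is the tight factor for universally truthful single-item auctions under submodularity over signals. Loiseau, Mauras, and Xu~\cite{loiseau2026} study the complexity of finding the best truthful mechanism for given valuations. These results concern sealed-bid auctions.

\section{Preliminaries}
We use the model of~\cite{gpps}. A set $N$ of $n$ bidders is publicly partitioned into nonempty groups $N_1,\dots,N_\ell$. Bidder $i$ privately knows a signal $s_i\in\{0,\dots,k-1\}$, where $k\ge2$. The \emph{quality vector} of the profile $\sVec$ is $\qVec=(q_1,\dots,q_\ell)$, where $q_g=\sum_{i\in N_g}s_i$. The valuations $v_i(\sVec)\ge0$ are public, are weakly increasing in every signal, and depend on $\sVec$ only through $\qVec$. These are the instances with \emph{shared quality functions}. For $k=2$ they include all monotone valuations that are symmetric within each group. The \emph{optimal bidder} for a quality vector is the one with the highest value, with ties broken by index, and $i^*$ denotes the optimal bidder for the true quality vector.

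The winner's utility is her value minus her payment. Everyone else pays nothing and has utility $0$, and the good may remain unsold. An auction is an \emph{$\alpha$-approximation} for welfare (respectively, revenue) if, for every $\sVec$, the winner's expected value (respectively, payment) is at least $v_{i^*}(\sVec)/\alpha$.

In a \emph{clock auction over signals}, every bidder starts out active, with her clock at $c_i=0$. To \emph{raise} an active bidder $i$ is to offer her the level $c_i+1$. If she accepts, then $c_i$ increases by one. Otherwise she exits permanently, and $c_i$ stays at the last level she accepted. Level $k$ cannot be accepted, so raising a bidder with $c_i=k-1$ simply rejects her. A bidder follows \emph{consistent bidding} if she accepts exactly the levels that do not exceed her signal. For such a bidder,
\begin{equation}\label{eq:clock}
c_i\le s_i \text{ at all times, and } c_i=s_i \text{ when she exits and thereafter.}
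\end{equation}

Consistent bidding is an \emph{obvious ex-post equilibrium}~\cite{li2017oxp} if the following holds for each bidder when all the others bid consistently. At any history where a deviation first departs from consistent bidding, her best utility from the deviation is at most her worst utility from consistent bidding. Here best and worst range over all signals of the others that are compatible with the history. A sealed-bid auction is \emph{universally IC-IR} if, for every outcome of its coins, and provided the others report truthfully, a truthful report maximizes a bidder's utility and makes it nonnegative.

\section{A Clock Auction for Shared Quality Functions}\label{sec:main}
Mechanism~\ref{alg:main} guesses the group $g$ of the optimal bidder and the residue $m$ of $q_g$ modulo $k$. Call an integer \emph{marked} if it is congruent to $m$ modulo $k$. The auction first drives out all bidders outside $N_g$, whose clocks then reveal every coordinate of $\qVec$ except $q_g$. Let $h(t)$ be the bidder who is optimal if this missing coordinate equals $t$; for $t>(k-1)|N_g|$, let $h(t)$ be any fixed bidder.

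At every moment, $A$ denotes the set of active bidders and $\qmin=\sum_{i\in N_g}c_i$. The auction protects the optimal bidders for the next $|A|-1$ marked values and raises some other active bidder. Such a bidder exists by the pigeonhole principle. Nobody can be raised more than $k$ times, so the auction ends after at most $nk$ raises.

\begin{algorithm}[h]
\DontPrintSemicolon
\SetAlgoNoEnd
Draw $g\in\{1,\dots,\ell\}$ and $m\in\{0,\dots,k-1\}$ uniformly and independently\;
Raise each bidder outside $N_g$ until she exits\;
\While{$|A|>1$}{
  Let $T$ be the set of the $|A|-1$ smallest marked integers that are at least $\qmin$\;
  Raise, once, the lowest-indexed bidder in $A\setminus h(T)$\;
}
Raise the remaining bidder $i$ as long as she is active and $\qmin$ is not marked\;
If $i$ is still active, sell her the good at price $v_i(\cVec)$, where $\cVec=(c_1,\dots,c_n)$\;
\caption{The pigeonhole auction}
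\label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:approx}
Under consistent bidding, the pigeonhole auction is a $k\ell$-approximation for both welfare and revenue.
\end{theorem}
\begin{proof}
With probability $1/(k\ell)$, both guesses are correct: $i^*\in N_g$ and $q_g$ is marked. It suffices to show that in this case $i^*=h(q_g)$ wins and pays $v_{i^*}(\sVec)$.

Consider an iteration of the while-loop in which the raised bidder $i$ exits, and let $A$ be the active set at its start. By~\eqref{eq:clock}, only the bidders in $A\setminus\{i\}$ can have clocks below their signals, so
\[
0\;\le\; q_g-\qmin\;=\sum_{j\in A\setminus\{i\}}(s_j-c_j)\;<\;(|A|-1)\,k .
\]
The marked integers in $[\qmin,\ \qmin+(|A|-1)k)$ are exactly the elements of $T$. Hence $q_g\in T$, and since $i\notin h(T)$, we have $i\ne i^*$.

Therefore $i^*$ is the bidder who remains after the loop. At that point $q_g-\qmin=s_{i^*}-c_{i^*}\in\{0,\dots,k-1\}$, so $q_g$ is the smallest marked integer that is at least $\qmin$. Her clock thus stops exactly at $s_{i^*}$, and she buys the good at price $v_{i^*}(\cVec)=v_{i^*}(\sVec)$. \qed
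\end{proof}

The incentive guarantees use just one feature of the auction: a bidder $i$ can win only after all the others have exited, and she then pays $v_i(\cVec)$.

\begin{theorem}\label{thm:oxp}
For every $g$ and $m$, consistent bidding is an obvious ex-post equilibrium of the pigeonhole auction. The sealed-bid auction that simulates consistent bidding on the reported signals is universally IC-IR.
\end{theorem}
\begin{proof}
Suppose that everyone other than $i$ bids consistently. If $i$ loses, her utility is $0$. If she wins, then $\cVec_{-i}=\sVec_{-i}$ by~\eqref{eq:clock}, and her utility is $v_i(s_i,\sVec_{-i})-v_i(c_i,\sVec_{-i})$. Consistent bidding keeps $c_i\le s_i$, so it yields utility at least $0$ for every $\sVec_{-i}$. A first departure from it is either an exit or the acceptance of a level above $s_i$, after which $c_i>s_i$ forever. Either way, it yields utility at most $0$ for every $\sVec_{-i}$. This proves the first claim. The second follows because a false report either leaves the simulation unchanged or causes such a departure. \qed
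\end{proof}

Since $k\ell\le2\ell(k-1)$, Theorems~\ref{thm:approx} and~\ref{thm:oxp} complete the proof of the main theorem of~\cite{gpps}.

\section{The Signal Discovery Auction Revisited}\label{sec:original}
For completeness, we show that the original auction can also be analyzed without tracking the rejected bidders.

That auction draws a group $g$ and a residue modulo $k-1$ uniformly, and rejects everyone outside $N_g$. Rejecting a bidder reveals her signal, and $h$ is defined as before. Let $\qmin$ be the sum of the signals revealed so far in $N_g$. The \emph{candidates} are the integers with the drawn residue in $[\qmin,\ \qmin+|A|(k-1)]$, so there are at most $|A|+1$ of them. While $|A|>1$, the auction rejects a uniformly random active bidder (a \emph{costly} rejection), and then keeps rejecting active bidders who are not $h(t)$ for any current candidate $t$ (\emph{free} rejections). A sole survivor $i$ is offered the good at her value for a candidate $t$ with $h(t)=i$. The welfare version takes the smallest such $t$, and the revenue version takes a uniformly random one.

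In clock form, a rejection raises the bidder until she exits, and the offer raises the survivor to level $t-\qmin$. The proof of Theorem~\ref{thm:oxp} then applies unchanged.

\begin{theorem}[\cite{gpps}]
The two versions of the signal discovery auction are a $5\ell(k-1)$-approximation for welfare and a $10\ell(k-1)$-approximation for revenue, respectively.
\end{theorem}
\begin{proof}
Condition on $i^*\in N_g$ and on $q_g$ having the drawn residue, an event of probability $1/(\ell(k-1))$. Then $q_g$ is always a candidate, so $i^*$ never suffers a free rejection. If she is the survivor, she buys the good in the welfare version. In the revenue version she then pays her full value with probability at least $1/2$, as at most two candidates remain. It is thus enough to show that she survives with probability at least $1/5$, and we may assume $|N_g|\ge2$.

Call the five numbers $q_g+d(k-1)$, for $d\in\{-2,\dots,2\}$, \emph{near}. Fix $B\subseteq N_g$ with $2\le|B|\le5$ that contains every member of $N_g$ who is $h(t)$ for some near $t\ge0$. We claim that $|A\cap B|\ge2$ before each costly rejection. This is clear for the first one. Before a later one, every active bidder is $h(t)$ for some candidate $t$. If all candidates are near, then $A\subseteq B$. Otherwise at least three candidates are near, because the candidates form a progression with difference $k-1$ through $q_g$. Then at most $|A|-2$ candidates are not near, so $|A\setminus B|\le|A|-2$. This proves the claim.

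Generate the costly rejections by ordering $N_g$ uniformly at random in advance and always picking the earliest active bidder. With probability at least $1/5$, bidder $i^*$ comes last among the members of $B$, and by the claim she is then never picked. \qed
\end{proof}

\end{document}
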